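\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathrm E}
\newcommand{\Pb}{\mathrm P}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\1}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Oscillating random walks and measurable skewness]{On heavy-tailed oscillating random walks and stable processes with measurable skewness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kemperman's oscillating random walk has one step distribution on the positive half-line, another on the negative half-line and a third at zero. We find its scaling limit when the first two are attracted, under a common normalization, to strictly stable laws of index $\alpha\neq1$. An explicit exponent decides whether the jumps from zero survive in the limit. To identify the limit we prove that the martingale problem for a one-dimensional stable operator is well posed when its intensity and skewness are merely measurable. Consequently, the equation $\dd X(t)=b(X(t-))\dd Z(t)$ has at most one solution in law for every nowhere vanishing Borel function $b$ if, and only if, the stable noise $Z$ is not monotone.
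\end{abstract}
\keywords{Functional limit theorem; Hardy space; martingale problem; oscillating random walk; resolvent; stable L\'evy process}
\subjclass[2020]{Primary: 60F17, 60H10; Secondary: 60G52, 60J35}
\maketitle

\section{Introduction and main results}

An oscillating random walk is a Markov chain $(S_k)_{k\geq0}$ on the line whose next step is distributed as $\xi_+$, $\xi_-$ or $\zeta$ according to whether the current position is positive, negative or zero. It was introduced by Kemperman \cite{Kem}, who took for the law of $\zeta$ a mixture of the other two. For centered steps with finite variance the scaling limit is the oscillating Brownian motion of \cite{KW}, which becomes a skew Brownian motion when the half-lines are rescaled separately. See \cite{Hel,PV}, and \cite{EPW} for a recent local limit theorem. For steps with infinite variance, recurrence and transience were studied in \cite{Kem,RF,MPW}. The functional limit theorems known to us in the stable case use the same step distribution on both half-lines, see \cite{DIP} and the survey \cite{Pil}.

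Our question is what the scaling limit is when $\xi_+$ and $\xi_-$ are attracted to different stable laws. Throughout, $\alpha\in(0,1)\cup(1,2)$. For $c=(c^\uparrow,c^\downarrow)\in[0,\infty)^2$, let $Z_c$ be the strictly $\alpha$-stable L\'evy process with generator
\[
L_cf(x)=\int_\R\big(f(x+y)-f(x)-\1_{\{\alpha>1\}}yf'(x)\big)\frac{c^\uparrow\1_{\{y>0\}}+c^\downarrow\1_{\{y<0\}}}{|y|^{1+\alpha}}\,\dd y.
\]
Denote by $\cC$ the set of those $c$ for which $Z_c$ is not monotone. Thus $\cC=[0,\infty)^2\setminus\{0\}$ if $\alpha>1$, and $\cC=(0,\infty)^2$ if $\alpha<1$.

Away from zero the limit must move as one of two stable processes, so the problem is to determine how it leaves zero. We approach it with an idea of Iksanov and Pilipenko \cite{IP}, which was carried over to random walks in \cite{DIP}. They restart a symmetric stable process by a small jump at each visit to zero and write the resolvent at zero as a ratio of two averages of the killed resolvent. The tail of the jump then competes with the probability of a long excursion. If the tail has index $\beta<\alpha-1$, the jumps survive and produce a skew stable process. If $\beta>\alpha-1$, the visits to zero are too few for the jumps to matter.

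In our setting the threshold changes, and a new difficulty arises. In \cite{IP} the unperturbed process is a given L\'evy process. Here it should be generated by
\begin{equation}\label{eq:L}
Lf(x):=L_{c(x)}f(x)
\end{equation}
with a discontinuous function $c$, and it is not clear that $L$ determines a process. The available uniqueness theorems for stable-like operators assume that the leading part of the kernel is continuous in $x$, or nearly so \cite{Kom,MP,BT,CZ}; so does the recent $L^p$ theory in \cite{DJK}. The extensions \cite{Zan,BDK} of the Engelbert--Schmidt theorem allow measurable coefficients, but they rest on a time change, which cannot alter the ratio $c^\uparrow/c^\downarrow$. When $c$ is constant on each half-line, the theory of self-similar Markov processes \cite{DDK,PPR} suggests candidates. However, a subsequential limit of the walk is not known in advance to be self-similar or Markov. We remove this difficulty for all measurable $c$.

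Let $D$ be the space of c\`adl\`ag functions on $[0,\infty)$ with the $J_1$-topology. A law on $D$ \emph{solves the martingale problem for $L$} if
$f(X(t))-\int_0^tLf(X(s))\dd s$ is a martingale for every $f\in C_c^\infty(\R)$. For bounded $c$, a cut-off extends this property to all smooth $f$ that are bounded together with their derivatives.

\medskip
\noindent{\bf Theorem A.} {\it Let $c$ be a Borel function on $\R$ with values in a compact subset of $\cC$. For every initial distribution, the martingale problem for the operator \eqref{eq:L} has exactly one solution. The solutions form a Feller process.}
\medskip

For the walk we make the following assumption.

\smallskip
\noindent(H) {\it There are $a_n>0$ and $c_+,c_-\in\cC$ such that the sum of $n$ independent copies of $\xi_\pm$, divided by $a_n$, converges in distribution to $Z_{c_\pm}(1)$.}
\smallskip

Put $c(x)=c_+$ for $x\geq0$ and $c(x)=c_-$ for $x<0$. We call the corresponding process $X$ of Theorem A the \emph{oscillating stable process}. Put $X_n(t):=S_{\lfloor nt\rfloor}/a_n$, where the nonrandom starting point may depend on $n$ and satisfies $S_0/a_n\to x_0\in\R$.

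\medskip
\noindent{\bf Theorem B.} {\it Assume {\rm(H)}, and let the law of $\zeta$ be a mixture of the laws of $\xi_+$ and $\xi_-$. Then $X_n$ converges in distribution on $D$ to the oscillating stable process starting at $x_0$.}
\medskip

For a general $\zeta$ the role of $\alpha-1$ is taken by
\[
\gamma:=r_++r_--1,\qquad r_+:=\alpha\Pb(Z_{c_+}(1)<0),\quad r_-:=\alpha\Pb(Z_{c_-}(1)>0).
\]
The sign of $\gamma$ appears in the recurrence criterion of Rogozin and Foss \cite{RF}. For the oscillating stable process, put $\sigma:=\inf\{t\geq0:X(t)=0\}$ and
\[
V_\lambda f(x):=\E^x\int_0^\sigma e^{-\lambda t}f(X(t))\dd t.
\]
We abbreviate $\int f\dd\nu$ to $\langle\nu,f\rangle$.

\medskip
\noindent{\bf Theorem C.} {\it Assume {\rm(H)}. Let $S_0,\xi_+,\xi_-,\zeta$ be integer-valued and $\Pb(\zeta\neq0)>0$.

\noindent{\rm(a)} Suppose that $y\mapsto\Pb(|\zeta|>y)$ is regularly varying of index $-\beta$ with $0<\beta<\gamma$, that $\Pb(\pm\zeta>y)/\Pb(|\zeta|>y)\to d_\pm$, and that the walk can reach $0$ from every integer. Then $X_n$ converges in distribution on $D$ to the Feller process which starts at $x_0$ and has the resolvent
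\begin{equation}\label{eq:RES}
R_\lambda f(x)=V_\lambda f(x)+\E^xe^{-\lambda\sigma}\,\frac{\langle\eta,V_\lambda f\rangle}{\lambda\langle\eta,V_\lambda1\rangle},
\qquad\eta(\dd y):=\frac{d_+\1_{\{y>0\}}+d_-\1_{\{y<0\}}}{|y|^{1+\beta}}\dd y.
\end{equation}

\noindent{\rm(b)} Suppose that $\E|\zeta|^\beta<\infty$ for some $\beta>\max(\gamma,0)$, and that $c_+^\downarrow>0$, $c_-^\uparrow>0$. Then the conclusion of Theorem B holds.}
\medskip

If $c_+=c_-$, then $\gamma=\alpha-1$, in agreement with \cite{IP,DIP}. In general $\gamma$ may be negative for $\alpha\in(1,3/2)$. It may also be positive for $\alpha\in(1/2,1)$, although neither stable process then hits points.

Our last result extends the uniqueness theorem for driftless equations to asymmetric noise and coefficients that change sign. We include the condition $\int_0^t|b(X(s))|^\alpha\dd s<\infty$, $t>0$, in the definition of a solution.

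\medskip
\noindent{\bf Theorem D.} {\it Let $Z=Z_c$ with $c\in\cC$, and let $b:\R\to\R\setminus\{0\}$ be a Borel function. Then uniqueness in law holds for
\begin{equation}\label{eq:SDE}
X(t)=x_0+\int_0^tb(X(s-))\dd Z(s),\quad t\geq0.
\end{equation}
If $b$ and $1/b$ are bounded, then a weak solution exists.}

\begin{remk}
Monotone noise has to be excluded. If $Z$ is a stable subordinator and $b=\1_{[0,\infty)}-\1_{(-\infty,0)}$, then both $Z$ and $-Z$ solve \eqref{eq:SDE} with $x_0=0$.
\end{remk}

The following questions are not settled here.

\noindent 1) Find the limit of the walk when the tails of $\xi_+$ and $\xi_-$ have different orders, or when $\alpha=1$.

\noindent 2) Treat the boundary case $\beta=\gamma$ in Theorem C, and part (b) when $c_+^\downarrow c_-^\uparrow=0$.

\noindent 3) Give a criterion for uniqueness in \eqref{eq:SDE} when $b$ changes sign and has zeros.

\smallskip
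Section \ref{sec:occ} contains a formula for occupation measures, which is the main new tool. Theorems A and D are derived from it in Section \ref{sec:mp}. Section \ref{sec:conv} is devoted to Theorems B and C, the second of which is proved by the method of \cite{IP}.

\section{Occupation measures}\label{sec:occ}

\subsection{Discussion and representation theorem}

Since $\cC$ is convex, each of its compact subsets lies in a compact convex set $Q\subset\cC$. We fix such a set. In this section $C$ denotes constants that depend only on $\alpha$ and $Q$.

By \cite[Lemma 14.11]{Sato}, for $u>0$,
\begin{equation}\label{eq:symbol}
L_ce^{\ii ux}=-m(c)u^\alpha e^{\ii ux},\qquad m(c):=-\Gamma(-\alpha)\big(c^\uparrow e^{-\ii\pi\alpha/2}+c^\downarrow e^{\ii\pi\alpha/2}\big).
\end{equation}
The linear map $m$ sends $\cC$ onto the sector $|\arg m|<\pi\alpha/2$ if $\alpha<1$, and onto the sector $|\arg m|\leq\pi(2-\alpha)/2$ if $\alpha>1$. Hence, on $Q$, the modulus of $m$ is bounded away from $0$ and $\infty$, and $|\arg m|\leq\theta_0<\frac\pi2\min(1,\alpha)$. Fix $q$ such that
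\begin{equation}\label{eq:q}
q>1,\qquad 1/q<\alpha,\qquad q\theta_0<\pi/2,
\end{equation}
and put $q':=q/(q-1)$.

We work on the unit circle $\T$, identified with $\R/2\pi\Z$ by $z=e^{\ii x}$. Let $\ell$ be the normalized Lebesgue measure, $\|\cdot\|_p$ the norm of $L^p(\ell)$, and $\|\mu\|$ the total variation of a measure $\mu$. Let $c:\T\to Q$ be a Borel function, and write $m$ for $m(c(\cdot))$.

Consider a solution to the martingale problem on $\T$ with initial law $\vartheta$. Its occupation measure $\nu:=\int_0^\infty e^{-\lambda t}\Pb(X(t)\in\cdot)\dd t$ satisfies $\langle\nu,\lambda f-Lf\rangle=\langle\vartheta,f\rangle$. Taking $f=z^n$ we obtain
\begin{equation}\label{eq:basic}
n^\alpha\int_\T z^nm\,\dd\nu=\int_\T z^n\dd\mu,\qquad n\geq1,
\end{equation}
with $\mu=\vartheta-\lambda\nu$. The next theorem describes the nonnegative solutions of this system.

\begin{thm}\label{thm:rep}
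There are an a.e.\ positive function $w\in L^1(\ell)$ and a linear map $\cG$ from finite signed measures on $\T$ to $L^1(\ell)$, with $\|\cG\mu\|_1\leq C\|\mu\|$, which have the following property. If a finite measure $\nu\geq0$ and a finite signed measure $\mu$ satisfy \eqref{eq:basic}, then $\nu$ has a density $v$ with respect to $\ell$, and

\noindent{\rm(a)} $\int v\log^+v\,\dd\ell$ is bounded in terms of $\alpha$, $Q$ and an upper bound for $\|\nu\|+\|\mu\|$;

\noindent{\rm(b)} $v=\kappa w+\cG\mu$ for some $\kappa\in\R$.
\end{thm}

\subsection{Auxiliary results}

We use the following classical facts about the Hardy spaces $H^p$ of the unit disc, see \cite{Dur}.
\begin{itemize}
\item A complex measure on $\T$ which annihilates $z^n$ for all $n\geq1$ has a density in $H^1$ (F.~and M.~Riesz).
\item A function in $H^p$, $p>0$, with integrable boundary values belongs to $H^1$ (Smirnov).
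\item A function in $H^1$ is the Poisson integral of its boundary values. It is therefore constant if these are real.
\item For real $\phi\in L^p$, $1<p<\infty$, the function $\mathcal S\phi(a):=\int\frac{z+a}{z-a}\phi(z)\ell(\dd z)$ belongs to $H^p$, has real part $\phi$ on $\T$, and has norm at most $C_p\|\phi\|_p$ (M.~Riesz).
\end{itemize}

The first lemma is a variant of the theorem of Neuwirth and Newman \cite{NN} and Helson and Sarason \cite{HS} on nonnegative functions in $H^{1/2}$.

\begin{lem}\label{lem:const}
Let $\Phi\in H^p$ for some $p>1/2$. If the boundary values of $\Phi$ are real and have an integrable negative part, then $\Phi$ is constant.
\end{lem}

\begin{proof}
The real part of the principal square root is continuous and nonnegative on $\mathbb C$. It vanishes on $(-\infty,0]$ and is harmonic elsewhere, so it is subharmonic. Thus
\[
U_N(s):=2N\big(1-\re\sqrt{1-s/N}\big),\qquad s\in\mathbb C,
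\]
is superharmonic, and $\int U_N(\Phi(rz))\ell(\dd z)\leq U_N(\Phi(0))$ for $r<1$. Since $U_N(s)=O(|s|^{1/2})$ at infinity and $p>1/2$, the integrands are uniformly integrable in $r$. The inequality therefore persists for $r=1$.

We have $U_N(s)\geq\min(s,0)$ for real $s$, and $U_N(s)\to\re s$ as $N\to\infty$ for all $s$. Fatou's lemma gives $\int\Phi\,\dd\ell\leq\re\Phi(0)$. Hence the boundary values are integrable, so that $\Phi\in H^1$ and $\Phi$ is constant.
\end{proof}

Put
\[
M:=\exp(\ii\,\mathcal S(\arg m)),\qquad w:=M/m\quad\text{on }\T.
\]
Then $|M(0)|=1$, $|\arg M|\leq\theta_0$ in the disc, and $w>0$ a.e. The function $M$ is the usual canonical solution of a Riemann--Hilbert problem. It is also used in the theory of obliquely reflected planar Brownian motion \cite{BCMR}, whose trace on the boundary corresponds to $\alpha=1$.

\begin{lem}\label{lem:M}
The functions $M$ and $1/M$ belong to $H^q$. For $|a|<1$,
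\begin{equation}\label{eq:M}
\frac1{|M(a)|}\leq\frac C{(1-|a|)^{1/q}},\qquad
\int_\T\frac{|M(z)|}{|M(a)|\,|z-a|}\ell(\dd z)\leq\frac C{(1-|a|)^{1/q}}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:q}, $|M|^{\pm q}\leq\re M^{\pm q}/\cos(q\theta_0)$, and the right-hand side is a positive harmonic function. This proves that $M^{\pm1}\in H^q$. Harnack's inequality gives the first bound in \eqref{eq:M}. The Poisson formula for $M^q\in H^1$ gives
\[
\int_\T\frac{|M(z)|^q}{|z-a|^2}\ell(\dd z)\leq\frac{C|M(a)|^q}{1-|a|}.
\]
By H\"older's inequality,
\[
\int_\T\frac{|M|}{|z-a|}\dd\ell\leq\Big(\int_\T\frac{|M|^q}{|z-a|^2}\dd\ell\Big)^{1/q}\Big(\int_\T|z-a|^{q'-2}\dd\ell\Big)^{1/q'}.
\]
The last factor is bounded in $a$ because $q'-2>-1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rep}}

Associate with $\mu$ the complex measure $\mu^*$ on the open disc given by
\[
\langle\mu^*,\phi\rangle:=\frac1{\Gamma(\alpha)}\int_\T\int_0^\infty\phi(e^{-t}y)\,e^{-t}y\,t^{\alpha-1}\dd t\,\mu(\dd y).
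\]
Then $\int a^{n-1}\mu^*(\dd a)=n^{-\alpha}\int z^n\dd\mu$ for $n\geq1$, and
\begin{equation}\label{eq:star}
\int(1-|a|)^{-s}|\mu^*|(\dd a)\leq C_s\|\mu\|,\qquad 0\leq s<\alpha.
\end{equation}
For $z\in\T$, put
\[
G(z):=\int\frac{\mu^*(\dd a)}{z-a},\qquad g(z):=\int\frac{\mu^*(\dd a)}{(z-a)M(a)},\qquad\cG\mu:=2w\re g.
\]
We have $\|(z-a)^{-1}\|_{q'}\leq C(1-|a|)^{-1/q}$ and $\|(z-a)^{-1}\|_1\leq C\log(2/(1-|a|))$. Since $1/q<\alpha$, it follows from \eqref{eq:M} and \eqref{eq:star} that the integral defining $G$ converges absolutely in $L^{q'}$, that the integral defining $g$ converges absolutely in $L^1$, and that
\[
\|G\|_{q'}\leq C\|\mu\|,\qquad\|\cG\mu\|_1\leq C\|Mg\|_1\leq C\|\mu\|.
\]

For $n\geq1$ we have $\int z^nG\,\dd\ell=\int a^{n-1}\mu^*(\dd a)$. Hence \eqref{eq:basic} says that the measure $m\nu-G\ell$ annihilates $z^n$ for all $n\geq1$. As $m$ does not vanish, $\nu$ has a density $v$, and
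\begin{equation}\label{eq:FG}
mv=F+G,\qquad F\in H^1.
\end{equation}

(a) The function $F_1:=F+\mathcal S(1+|G|)$ belongs to $H^1$, and its norm is at most $C(1+\|\nu\|+\|\mu\|)$. On $\T$ we have $\re F_1\geq1+v\re m$, so $\re F_1\geq1$ in the disc. Apply the mean value property on the circle of radius $r<1$ to the harmonic function
\[
\re(F_1\log F_1)=\re F_1\log|F_1|-\im F_1\arg F_1.
\]
Letting $r\to1$ and using Fatou's lemma we obtain
\[
\int_\T\re F_1\log|F_1|\,\dd\ell\leq\frac\pi2\|F_1\|_1+|F_1(0)\log F_1(0)|.
\]
This is the classical $L\log L$ argument of M.~Riesz. It proves (a), because $\re m$ is bounded away from zero.

(b) The function
\[
\frac{G(z)}{M(z)}-g(z)=\int\frac{1/M(z)-1/M(a)}{z-a}\mu^*(\dd a)
\]
is an integral of functions in $H^1$. The integral converges absolutely in $L^1$ by the bounds above and $1/M\in L^q$. Thus $G/M-g\in H^1$. Likewise $\bar g\in H^1$, since the complex conjugate of $(z-a)^{-1}$ on $\T$ is $z/(1-\bar az)$. Finally, $F/M\in H^p$ with $p=q/(q+1)>1/2$ by H\"older's inequality. Therefore
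\[
\Phi:=F/M+(G/M-g)-\bar g\in H^p.
\]
By \eqref{eq:FG}, the boundary values of $\Phi$ are $v/w-2\re g$. They are real, and they are at least $-2|g|$ because $v\geq0$. By Lemma \ref{lem:const}, $\Phi$ equals a real constant $\kappa$. Multiplication by $w$ completes the proof. \qed

\begin{remk}
The assumption $\nu\geq0$ is essential. If $\arg m$ takes two different values on two complementary arcs, then at one of their endpoints, say $x=0$, we have $w\asymp|x|^\delta$ with $\delta>0$. The signed density $w\cot(x/2)$ is then integrable and solves \eqref{eq:basic} with $\mu=0$.
\end{remk}

\section{The martingale problem and the SDE}\label{sec:mp}

\subsection{Existence}

All coefficients in this subsection are Borel functions from $\R$ to $Q$. We write $|A|$ for the Lebesgue measure of $A$.

\begin{lem}\label{lem:ac}
There is a nondecreasing function $\omega$ with $\omega(0+)=0$, depending only on $\alpha$ and $Q$, with the following property. If probability measures $\nu$ and $\vartheta$ on $\R$ satisfy $\langle\nu,f-Lf\rangle=\langle\vartheta,f\rangle$ for all $f\in C_c^\infty(\R)$, then $\nu(A)\leq\omega(|A|)$ for all Borel sets $A$.
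\end{lem}

\begin{proof}
A cut-off extends the identity to $f(x)=e^{\ii nx}$. Project $\nu$, $\vartheta$ and the vector measure $c\nu$ to $\T$. The projection of $c\nu$ has a density with respect to the projection of $\nu$. This density is a conditional expectation of $c$, so it takes values in $Q$. Since $m$ is linear, the projections satisfy \eqref{eq:basic} for this new coefficient, with $\|\mu\|\leq2$. Theorem \ref{thm:rep}(a) now gives the claim, because the projection of $A$ has length at most $|A|$.
\end{proof}

Applying the martingale property to a smooth bump function of width $R$ gives the standard estimate
\begin{equation}\label{eq:exit}
\Pb\Big(\sup_{s\leq t}|X(\tau+s)-X(\tau)|>R\Big)\leq CtR^{-\alpha}.
\end{equation}
It holds for every solution and every bounded stopping time $\tau$.

\begin{lem}\label{lem:stab}
Let $c_n\to c$ a.e., and let $\Pb_n$ solve the martingale problem with coefficient $c_n$. If the initial laws converge weakly, then $(\Pb_n)$ is tight, and each limit point $\Pb$ solves the problem with coefficient $c$.
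\end{lem}

\begin{proof}
Tightness follows from \eqref{eq:exit} and Aldous' criterion. Pass to a convergent subsequence, and let $\nu_n$ and $\nu$ be the occupation measures of $\Pb_n$ and $\Pb$ with $\lambda=1$. Then $\nu_n\to\nu$ weakly. By Lemma \ref{lem:ac}, the $\nu_n$ are uniformly absolutely continuous. The same bound holds for $\nu$ on open sets, so $\nu$ is absolutely continuous. Hence the mollifications $c^{(j)}$ of $c$ satisfy
\begin{equation}\label{eq:moll}
\lim_{j\to\infty}\limsup_{n\to\infty}\big(\langle\nu_n,|c^{(j)}-c_n|\rangle+\langle\nu,|c^{(j)}-c|\rangle\big)=0.
\end{equation}
For $f\in C_c^\infty(\R)$ and $c',c''\in Q$ we have $|L_{c'}f-L_{c''}f|\leq C_f|c'-c''|$. In the martingale identity for $\Pb_n$, replace $c_n$ with the continuous function $c^{(j)}$, let $n\to\infty$, and then replace $c^{(j)}$ with $c$. By \eqref{eq:moll}, both errors vanish as $j\to\infty$.
\end{proof}

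If $c$ is continuous, then $L$ maps $C_c^\infty(\R)$ into $C_0(\R)$ and obeys the positive maximum principle. A solution then exists for every initial law \cite[Theorem 4.5.4]{EK}, and it does not explode because $c$ is bounded. Mollification and Lemma \ref{lem:stab} give the existence part of Theorem A.

\subsection{Uniqueness}

We begin with the problem on $\T$. Let $\nu$ and $\nu'$ be the occupation measures of two solutions with the same initial law and the same $\lambda$. By Theorem \ref{thm:rep}(b), their densities satisfy
\[
v-v'=(\kappa-\kappa')w-\lambda\cG(\nu-\nu').
\]
The left-hand side has integral zero, whence $|\kappa-\kappa'|\,\|w\|_1\leq\lambda\|\cG(\nu-\nu')\|_1$. Consequently,
\[
\|\nu-\nu'\|\leq2C\lambda\|\nu-\nu'\|,
\]
and $\nu=\nu'$ for all small $\lambda>0$. Laplace transforms are analytic and the paths are right-continuous, so the two solutions have the same one-dimensional distributions. As this holds for every initial law, the problem on $\T$ has at most one solution \cite[Corollary 4.4.3]{EK}. By scaling, the same is true on $\R/2N\Z$ for every $N>0$.

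Now take two solutions on $\R$ with the same initial law, and fix $t_0>0$. Let $c_N$ be the $2N$-periodic function that equals $c$ on $[-N,N)$. Stop each solution at time $t_0$ or on leaving $(-N,N)$, whichever comes first, and continue it by a solution with coefficient $c_N$. This standard concatenation \cite[Sections 4.5 and 4.6]{EK} needs only existence for every initial law. It produces two solutions with coefficient $c_N$, and their projections to $\R/2N\Z$ have the same law.

On the event $\{\sup_{t\leq t_0}|X(t)|<N\}$, the original path on $[0,t_0]$ is recovered from the projection by choosing representatives in $[-N,N)$. Under both solutions the probability of this event tends to $1$ as $N\to\infty$. Hence the two solutions coincide.

Uniqueness and Lemma \ref{lem:stab} show that the solution depends weakly continuously on the starting point. It is Markov by \cite[Theorem 4.4.2]{EK}. By \eqref{eq:exit}, it has no fixed times of discontinuity, and its semigroup preserves $C_0(\R)$ and is strongly continuous there. Theorem A is proved. \qed

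\subsection{Proof of Theorem D}

Put $\tilde c(x)=(c^\uparrow,c^\downarrow)$ if $b(x)>0$, and $\tilde c(x)=(c^\downarrow,c^\uparrow)$ if $b(x)<0$. Let $X$ solve \eqref{eq:SDE}. The process $A(t):=\int_0^t|b(X(s))|^\alpha\dd s$ is continuous and strictly increasing. By It\^o's formula,
\[
f(X(t))-\int_0^tL_{\tilde c(X(s))}f(X(s))\dd A(s)
\]
is a local martingale for $f\in C_c^\infty(\R)$.

Fix $t_0>0$. The process $Y:=X\circ A^{-1}$ solves the martingale problem with coefficient $\tilde c$ up to time $A(t_0)$. Continue it by concatenation to a solution on $[0,\infty)$. Its law is determined by Theorem A. For $t<t_0$,
\[
X(t)=Y(A(t)),\qquad A(t)=\inf\Big\{u:\int_0^u|b(Y(s))|^{-\alpha}\dd s>t\Big\}.
\]
Thus the law of $X$ is determined too.

If $b$ and $1/b$ are bounded, let $X$ be the process of Theorem A with coefficient $|b|^\alpha\tilde c$. It is a semimartingale, and $Z(t):=\int_0^tb(X(s-))^{-1}\dd X(s)$ has the nonrandom characteristics of $Z_c$. Hence $Z$ is a L\'evy process distributed as $Z_c$ \cite[Theorem II.2.42 and Corollary II.4.19]{JS}, and \eqref{eq:SDE} holds. \qed

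\section{Convergence of oscillating random walks}\label{sec:conv}

From now on constants may depend on the step distributions. We first record some standard consequences of (H), see \cite{BGT,Fel}. If $\alpha>1$, then $\E\xi_\pm=0$. A suitable constant multiple $\chi(y)$ of $\Pb(|\xi_+|>y)$ satisfies $n\chi(a_n)\to1$, and $\chi$ is regularly varying of index $-\alpha$. Taylor's formula and Karamata's theorem give
\begin{equation}\label{eq:gen}
\lim_{y\to\infty}\frac{\E f(x+\xi_\pm/y)-f(x)}{\chi(y)}=L_{c_\pm}f(x).
\end{equation}
Here $f$ is any continuous function which is $C^2$ near $x$ and is $O(|\cdot|^p)$ at infinity for some $p<\alpha$. For $f\in C_c^\infty(\R)$ the convergence is uniform in $x$.

Let $W_n^\pm$ be the maximal modulus of the first $n$ partial sums of independent copies of $\xi_\pm$. Truncation gives
\begin{equation}\label{eq:max}
\Pb(W_n^\pm>y)\leq Cn\chi(y),\qquad\E(W_n^\pm)^p\leq C_pa_n^p\quad(0<p<\alpha).
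\end{equation}

\subsection{Proof of Theorem B}

Realize the mixture at zero by tossing a coin, and let $s_k\in\{+,-\}$ indicate the law used for the step from $S_k$. During the $j$ steps after a stopping time, the displacement of the walk is at most the sum of two variables distributed as $W_j^+$ and $W_j^-$. By \eqref{eq:max} and Aldous' criterion, $(X_n)$ is tight. Let $Y$ be a subsequential limit and $\nu$ its occupation measure with $\lambda=1$.

Put
\[
\nu_n^\pm:=\frac1n\sum_{k\geq0}\Big(1-\frac1n\Big)^k\Pb(S_k/a_n\in\cdot\,,\ s_k=\pm).
\]
Along a further subsequence, $\nu_n^\pm\to\nu^\pm$ weakly, where $\nu^++\nu^-=\nu$. For $f\in C_c^\infty(\R)$, summation by parts and \eqref{eq:gen} yield
\begin{equation}\label{eq:limit}
\langle\nu,f\rangle-\langle\nu^+,L_{c_+}f\rangle-\langle\nu^-,L_{c_-}f\rangle=f(x_0).
\end{equation}
Lemma \ref{lem:ac} applies with the coefficient $c_+\frac{\dd\nu^+}{\dd\nu}+c_-\frac{\dd\nu^-}{\dd\nu}$ and shows that $\nu(\{0\})=0$.

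It follows that the mean time spent by $X_n$ at zero during a bounded interval tends to zero. Together with \eqref{eq:gen}, this shows that
\begin{equation}\label{eq:approx}
f(X_n(t))-\int_0^tLf(X_n(s))\dd s
\end{equation}
differs from a martingale by a term that tends to zero in $L^1$. The function $Lf$ is bounded and is continuous outside zero, where $Y$ spends no time. Hence $Y$ solves the martingale problem for $L$, and Theorem A identifies its law. \qed

\subsection{Auxiliary results}

We need estimates for excursions from zero. In \cite{IP} they come from an explicit resolvent density. Here we use power functions with different weights on the two half-lines, as is done in \cite{MPW} for the study of recurrence. The walk is now integer-valued, and $T$ denotes its transition operator.

By Zolotarev's formula, $\Pb(Z_c(1)>0)=\frac12-\frac1{\pi\alpha}\arg m(c)$. Therefore
\begin{equation}\label{eq:r}
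\pi r_\pm=\pi\alpha/2\pm\arg m(c_\pm).
\end{equation}
In particular, $0<r_\pm\leq1$, $\gamma\leq1$ and $\gamma<\alpha$. If $c_+^\downarrow c_-^\uparrow>0$, then $r_\pm<1$ and $\gamma<1$.

\begin{lem}\label{lem:Lyap}
Let $0<p<\min(1,\alpha)$. Assume that either $p<\gamma$, or $p>\gamma$ and $r_\pm<1$. Then there are constants $b_\pm>0$ such that the function $u(x):=b_\pm|x|^p$, $\pm x\geq0$, has the following property: both limits
\[
\lim_{x\to\pm\infty}\frac{Tu(x)-u(x)}{|x|^p\chi(|x|)}
\]
exist, are nonzero and have the sign of $p-\gamma$.
\end{lem}

\begin{proof}
Let $I:=(-\frac{1-p}2,\frac{1-p}2)$. For $t\in I$, put $u(x):=\re(e^{\ii\pi t}(-\ii x)^p)$, so that $b_\pm=\cos\pi(t\mp p/2)>0$. By homogeneity and \eqref{eq:gen}, the limits in question equal $L_{c_\pm}u(\pm1)$.

Apply \eqref{eq:symbol} to the representation
\[
(\ve-\ii x)^p=\frac1{\Gamma(-p)}\int_0^\infty\big(e^{-y(\ve-\ii x)}-1\big)y^{-1-p}\dd y
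\]
and let $\ve\to0+$. This gives $L_c(-\ii x)^p=Bm(c)(-\ii x)^{p-\alpha}$ for $x\neq0$, where $B=-\Gamma(\alpha-p)/\Gamma(-p)>0$. By \eqref{eq:r},
\[
L_{c_\pm}u(\pm1)=B|m(c_\pm)|\cos\pi(r_\pm\pm t-p/2).
\]
For $t\in I$, the numbers $r_\pm\pm t-p/2$ lie in $(-1/2,3/2)$. Hence the two cosines have the signs of $t_+-t$ and $t-t_-$, respectively, where
\[
t_+:=\frac{1+p}2-r_+,\qquad t_-:=r_--\frac{1+p}2,\qquad t_+-t_-=p-\gamma.
\]
It remains to find $t\in I$ strictly between $t_-$ and $t_+$. If $p<\gamma$, then $(t_+,t_-)\subset I$ because $r_\pm\leq1$. If $p>\gamma$ and $r_\pm<1$, then $t_-<\sup I$ and $t_+>\inf I$, so $(t_-,t_+)$ meets $I$.
\end{proof}

\begin{lem}\label{lem:exc}
Let $0<p<\gamma$, and suppose that the walk can reach $0$ from every integer. Put $\tau_0:=\min\{k\geq0:S_k=0\}$. Then, for $x\in\Z$, $R>0$ and $n\geq1$,
\[
\Pb^x\Big(\sup_{k\leq\tau_0}|S_k|>R\Big)\leq C\frac{|x|^p}{R^p},\qquad\E^x\min(\tau_0,n)\leq Cn\frac{|x|^p}{a_n^p}.
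\]
\end{lem}

\begin{proof}
We may assume that $x\neq0$. By Lemma \ref{lem:Lyap}, there are $K$ and $\delta>0$ such that
\[
Tu(y)-u(y)\leq-\delta|y|^p\chi(|y|)+C\1_{\{|y|\leq K\}},\qquad y\neq0.
\]
From any $y\neq0$ the walk reaches $0$ before returning to $y$ with positive probability. Thus the mean number of visits to $[-K,K]$ before $\tau_0$ is bounded uniformly in the starting point. Consequently, for every bounded stopping time $\tau\leq\tau_0$,
\[
\E^xu(S_\tau)+\delta\,\E^x\sum_{k<\tau}|S_k|^p\chi(|S_k|)\leq u(x)+C\leq C'|x|^p.
\]
Let $\tau_R$ be the exit time from $[-R,R]$. Take $\tau=\min(\tau_0,\tau_R,j)$ and let $j\to\infty$. The first term on the left gives the first estimate.

Now let $R=a_n$. Since $y^p\chi(y)$ is regularly varying of negative index, its infimum over $[1,a_n]$ is asymptotic to $a_n^p/n$. The second term on the left therefore gives $\E^x\min(\tau_0,\tau_R)\leq Cn|x|^pa_n^{-p}$. It remains to note that $\min(\tau_0,n)\leq\min(\tau_0,\tau_R)+n\1_{\{\tau_R<\tau_0\}}$.
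\end{proof}

\begin{lem}\label{lem:visits}
Let $r_\pm<1$, $\max(\gamma,0)<p<\beta\leq1$, $p<\alpha$ and $0<\E|\zeta|^\beta<\infty$. Then
\[
N_n:=\sum_{k<n}\Pb^0(S_k=0)=O(a_n^p).
\]
\end{lem}

\begin{proof}
Take $u$ from Lemma \ref{lem:Lyap}. Choose $K$ such that $Tu\geq u$ outside $[-K,K]$ and $\Pb(0<|\zeta|\leq K)>0$. The function $\tilde u:=(u-\max_{[-K,K]}u)^+$ vanishes on $[-K,K]$. By Jensen's inequality, $T\tilde u\geq\tilde u$ everywhere. Since $\xi_\pm$ are unbounded, $T\tilde u(y)\geq\delta>0$ for integers $y$ with $0<|y|\leq K$. Hence
\[
\delta\,\Pb(0<|\zeta|\leq K)(N_n-1)\leq\delta\sum_{k<n}\Pb^0(0<|S_k|\leq K)\leq\E^0\tilde u(S_n)\leq C\E^0|S_n|^p.
\]
Let $J_n$ be the sum of the moduli of the jumps from zero among the first $n$ steps. As $\beta\leq1$, we have $\E^0J_n^\beta\leq N_n\E|\zeta|^\beta$. By \eqref{eq:max} and Jensen's inequality, $\E^0|S_n|^p\leq Ca_n^p+CN_n^{p/\beta}$. Thus $N_n\leq1+Ca_n^p+CN_n^{p/\beta}$, and the claim follows because $p<\beta$.
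\end{proof}

\subsection{Proof of Theorem C}

We start with part (b). Decreasing $\beta$ if necessary, we may assume that $\beta\leq1$. Choose $p$ as in Lemma \ref{lem:visits}. By the Markov property, the mean number of visits to zero during any $n$ consecutive steps is at most $N_n$, whatever the starting point. Moreover,
\[
N_n(a_n^{-\beta}+n^{-1})\to0.
\]
Hence the jumps of $X_n$ from zero during a bounded interval have a total size that tends to zero in probability. Tightness follows as in Theorem B.

Put $s_k=+$ when $S_k=0$. For $f\in C_c^\infty(\R)$,
\[
\big|\E f(\zeta/a_n)-f(0)-n^{-1}L_{c_+}f(0)\big|\leq C_f(a_n^{-\beta}+n^{-1}).
\]
The visits to zero therefore contribute a vanishing error in the derivation of \eqref{eq:limit} and in the compensator of \eqref{eq:approx}. The rest of the proof of Theorem B applies without change.

We turn to part (a). Fix $p\in(\beta,\gamma)$ and $\lambda>0$.

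\smallskip
\noindent{\sc The discrete resolvent.} Let $T_n$ be the transition operator of $(S_k/a_n)$ on $E_n:=\Z/a_n$, and put $\rho:=n/(n+\lambda)$. For bounded $f$ and $x\in E_n$, define
\[
R_\lambda^n:=(\lambda-n(T_n-I))^{-1},\qquad V_\lambda^nf(x):=\frac1{n+\lambda}\E^{a_nx}\sum_{k<\tau_0}\rho^kf(S_k/a_n).
\]
Since $\lambda V_\lambda^n1(x)=1-\E^{a_nx}\rho^{\tau_0}$, the strong Markov property gives
\begin{equation}\label{eq:dec}
R_\lambda^nf(x)=V_\lambda^nf(x)+(1-\lambda V_\lambda^n1(x))R_\lambda^nf(0).
\end{equation}
Substituting this into $(n+\lambda)R_\lambda^nf(0)=f(0)+n\E R_\lambda^nf(\zeta/a_n)$ we obtain the ratio formula of \cite{IP}:
\begin{equation}\label{eq:ratio}
\lambda R_\lambda^nf(0)=\frac{f(0)/n+\E V_\lambda^nf(\zeta/a_n)}{1/n+\E V_\lambda^n1(\zeta/a_n)}.
\end{equation}
Lemma \ref{lem:exc} and the inequality $1-\rho^k\leq\min(1,\lambda k/n)$ imply
\begin{equation}\label{eq:Vbound}
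|V_\lambda^nf(x)|\leq C_\lambda\|f\|_\infty\min(1,|x|^p).
\end{equation}

\smallskip
\noindent{\sc Convergence of the killed resolvents.} We claim that, for bounded continuous $f$,
\begin{equation}\label{eq:Vconv}
V_\lambda^nf(x_n)\to V_\lambda f(x)\qquad\text{whenever }E_n\ni x_n\to x.
\end{equation}
For $x=0$ this follows from \eqref{eq:Vbound}. Let $x\neq0$. The law of $\zeta$ plays no role before $\tau_0$, so we may use Theorem B.

Let $\sigma_\ve$ be the entrance time of a path into $(-\ve,\ve)$. This functional is $J_1$-continuous at each path for which the monotone function $\ve'\mapsto\sigma_{\ve'}$ is continuous at $\ve$. For all but countably many $\ve$, this is so for almost every path of $X$. For such $\ve$, the part of $V_\lambda^nf(x_n)$ accumulated before $\sigma_\ve$ converges to $\E^x\int_0^{\sigma_\ve}e^{-\lambda t}f(X(t))\dd t$. The remaining part is $O(\ve^p)$ uniformly in $n$, by \eqref{eq:Vbound} and the strong Markov property. Finally, $\sigma_\ve\uparrow\sigma$ a.s.\ as $\ve\downarrow0$, because the Feller process $X$ is quasi-left-continuous. This proves \eqref{eq:Vconv}. In particular, $V_\lambda f$ is continuous and obeys \eqref{eq:Vbound}, and the convergence is locally uniform.

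\smallskip
\noindent{\sc Convergence of the ratio.} For every $\ve>0$, the measures $\Pb(\zeta/a_n\in\cdot)/\Pb(|\zeta|>a_n)$ converge weakly to $\beta\eta$ on $\{|y|>\ve\}$. By Karamata's theorem,
\[
\lim_{n\to\infty}\frac{\E|\zeta/a_n|^p\1_{\{|\zeta|\leq\ve a_n\}}}{\Pb(|\zeta|>a_n)}=\frac\beta{p-\beta}\ve^{p-\beta},
\]
which vanishes as $\ve\to0$. Together with \eqref{eq:Vbound} and \eqref{eq:Vconv}, this gives
\[
\frac{\E V_\lambda^nf(\zeta/a_n)}{\Pb(|\zeta|>a_n)}\to\beta\langle\eta,V_\lambda f\rangle.
\]
Also, $0<\langle\eta,V_\lambda1\rangle<\infty$, and $n\Pb(|\zeta|>a_n)\to\infty$ since $\beta<\alpha$. Hence \eqref{eq:dec} and \eqref{eq:ratio} show that $R_\lambda^nf\to R_\lambda f$ locally uniformly, where $R_\lambda$ is defined by \eqref{eq:RES}.

If $f\in C_0(\R)$, then \eqref{eq:max} shows that $R_\lambda^nf(x)\to0$ as $|x|\to\infty$, uniformly in $n$. Thus $R_\lambda f\in C_0(\R)$ and
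\begin{equation}\label{eq:unif}
\lim_{n\to\infty}\sup_{x\in E_n}|R_\lambda^nf(x)-R_\lambda f(x)|=0.
\end{equation}

\smallskip
\noindent{\sc The limit process.} The operators $\lambda R_\lambda$ are positive and satisfy $\lambda R_\lambda1=1$. By \eqref{eq:unif}, the family $(R_\lambda)$ satisfies the resolvent identity. Let us check that $\lambda R_\lambda f(x)\to f(x)$ as $\lambda\to\infty$ for $f\in C_0(\R)$. For $x\neq0$ this follows from the right-continuity of $X$.

For $x=0$, note that $\langle\eta,\lambda V_\lambda1\rangle\uparrow\eta(\R)=\infty$. Given $\ve>0$, write $|f-f(0)|\leq\ve+\phi$, where $\phi\geq0$ is bounded, continuous and vanishes near zero. The first estimate of Lemma \ref{lem:exc} and \eqref{eq:Vconv} give $\lambda V_\lambda\phi(y)\leq C_\phi\min(1,|y|^p)$ for all $\lambda$. Hence $\langle\eta,\lambda V_\lambda\phi\rangle$ stays bounded, and $\limsup_{\lambda\to\infty}|\lambda R_\lambda f(0)-f(0)|\leq\ve$.

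The common range of the operators $R_\lambda$ is therefore weakly dense in $C_0(\R)$, and hence dense. By the Hille--Yosida theorem, $(R_\lambda)$ is the resolvent of a Feller process. Let $\mathcal A$ be its generator. Every function in the domain of $\mathcal A$ has the form $R_\lambda f$. By \eqref{eq:unif}, the functions $R_\lambda^nf$ and $n(T_n-I)R_\lambda^nf$ converge uniformly to $R_\lambda f$ and $\mathcal AR_\lambda f$, respectively. This convergence of generators implies convergence of the processes on $D$ \cite[Theorems 1.6.5 and 4.2.12]{EK}. \qed

\begin{thebibliography}{99}
\bibitem{BDK} S. Baguley, L. D\"oring and A. Kyprianou, \emph{General path integrals and stable SDEs}, J. Eur. Math. Soc. 26 (2024).
\bibitem{BT} R. F. Bass and H. Tang, \emph{The martingale problem for a class of stable-like processes}, Stochastic Process. Appl. 119 (2009).
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular variation}, Cambridge University Press, 1987.
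\bibitem{BCMR} K. Burdzy, Z.-Q. Chen, D. Marshall and K. Ramanan, \emph{Obliquely reflected Brownian motion in nonsmooth planar domains}, Ann. Probab. 45 (2017).
\bibitem{CZ} Z.-Q. Chen and X. Zhang, \emph{Uniqueness of stable-like processes}, arXiv:1604.02681.
\bibitem{DDK} S. Dereich, L. D\"oring and A. Kyprianou, \emph{Real self-similar processes started from the origin}, Ann. Probab. 45 (2017).
\bibitem{DIP} C. Dong, A. Iksanov and A. Pilipenko, \emph{On a discrete approximation of a skew stable L\'evy process}, arXiv preprint, 2023.
\bibitem{DJK} H. Dong, P. Jung and D. Kim, \emph{Boundedness and $L_p$-estimates for non-local operators with square-Dini continuous coefficients}, arXiv:2611.31039.
\bibitem{Dur} P. L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970.
\bibitem{EPW} A. Elvey Price, M. Peign\'e and V. Wachtel, \emph{Local limit theorem for the Kemperman's oscillating walk}, arXiv:2611.30318.
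\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov processes: characterization and convergence}, Wiley, 1986.
\bibitem{Fel} W. Feller, \emph{An introduction to probability theory and its applications}, Vol. II, 2nd ed., Wiley, 1971.
\bibitem{Hel} I. S. Helland, \emph{Convergence to diffusions with regular boundaries}, Stochastic Process. Appl. 12 (1982).
\bibitem{HS} H. Helson and D. Sarason, \emph{Past and future}, Math. Scand. 21 (1967).
\bibitem{IP} A. Iksanov and A. Pilipenko, \emph{On a skew stable L\'evy process}, Stochastic Process. Appl. 156 (2023).
\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit theorems for stochastic processes}, 2nd ed., Springer, 2003.
\bibitem{KW} J. Keilson and J. A. Wellner, \emph{Oscillating Brownian motion}, J. Appl. Probab. 15 (1978).
\bibitem{Kem} J. H. B. Kemperman, \emph{The oscillating random walk}, Stochastic Process. Appl. 2 (1974).
\bibitem{Kom} T. Komatsu, \emph{On the martingale problem for generators of stable processes with perturbations}, Osaka J. Math. 21 (1984).
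\bibitem{MPW} M. V. Menshikov, D. Petritis and A. R. Wade, \emph{Heavy-tailed random walks on complexes of half-lines}, J. Theoret. Probab. 31 (2018).
\bibitem{MP} R. Mikulevi\v cius and H. Pragarauskas, \emph{On the martingale problem associated with nondegenerate L\'evy operators}, Lithuanian Math. J. 32 (1992).
\bibitem{NN} J. Neuwirth and D. J. Newman, \emph{Positive $H^{1/2}$ functions are constants}, Proc. Amer. Math. Soc. 18 (1967).
\bibitem{PPR} H. Pant\'{\i}, J. C. Pardo and V. Rivero, \emph{Recurrent extensions of real-valued self-similar Markov processes}, Potential Anal. 53 (2020).
\bibitem{PV} M. Peign\'e and T. D. Vo, \emph{A functional limit theorem for lattice oscillating random walks}, ALEA 20 (2023).
\bibitem{Pil} A. Pilipenko, \emph{Functional limit theorems for perturbed random walks}, arXiv:2609.17262.
\bibitem{RF} B. A. Rogozin and S. G. Foss, \emph{Recurrency of an oscillating random walk}, Theory Probab. Appl. 23 (1978).
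\bibitem{Sato} K. Sato, \emph{L\'evy processes and infinitely divisible distributions}, Cambridge University Press, 1999.
\end{thebibliography}

\end{document}
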